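\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Db}{D^b_{\mathrm{coh}}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem*{introA}{Theorem \ref{divisorial}}
\newtheorem*{introB}{Theorem \ref{global}}
\newtheorem*{introC}{Theorem \ref{small}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\step}[2]{\smallskip\noindent\emph{Step #1} (#2).}

\begin{document}

\title[Decompositions for birational extremal contractions]{Semiorthogonal decompositions for birational extremal contractions}
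\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\colon Y\to X$ be a Mori contraction of a smooth complex projective variety, sending a divisor onto a subvariety $Z$. We show that $\Db(Y)$ has a nontrivial semiorthogonal decomposition provided that no point is singular on both $X$ and $Z$. When $Z$ is smooth, the decomposition contains $\lceil a\rceil$ copies of $\Db(Z)$, where $a$ is the discrepancy. Nothing is assumed about the fibres. We prove a similar result for small contractions whose exceptional locus is smooth, has relatively ample conormal bundle, and fibres over a smooth base. This establishes new cases, in every dimension, of the conjecture that varieties with indecomposable derived category are minimal. The general case is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

The steps of the minimal model program are expected to split off pieces of the derived category of coherent sheaves \cite{BO,Kaw}. The basic example is Orlov's formula \cite{Orl}: blowing up a smooth subvariety $Z$ of codimension $c$ in a smooth variety adds $c-1$ copies of $\Db(Z)$. A weak form of this expectation is recorded by Kawatani and Okawa \cite[Conj.~1.1]{KO}: \emph{if the canonical class of a smooth projective variety $Y$ is not nef, then $\Db(Y)$ has a nontrivial semiorthogonal decomposition.}

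Such a variety has an extremal contraction $f\colon Y\to X$. If $X$ is smooth, then $f^*\Db(X)$ is a component, so the difficulty comes from singular targets. Wu and Zhang \cite{WZ} recently proved the conjecture in dimensions three and four, using the classification of extremal contractions. In arbitrary dimension they treat the contraction of a divisor to a point.

In this paper we study birational contractions without using any classification. Suppose that $f$ contracts a divisor $E$ onto $Z$, and write $K_Y=f^*K_X+aE$. Our first result extends Orlov's formula to the case where $X$, $E$ and the fibres of $f$ have arbitrary singularities.

\begin{introA}
If $Z$ is smooth, there is a semiorthogonal decomposition
\[
\Db(Y)=\big\langle\, \lceil a\rceil \text{ copies of } \Db(Z),\ \cC \,\big\rangle, \qquad f^*\Perf(X)\subset\cC .
\]
\end{introA}

Where $X$ and $Z$ are both smooth, this decomposition agrees with the one given by the pullback. The two can therefore be glued, which gives the main result.

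\begin{introB}
If $\Sing X\cap\Sing Z=\varnothing$, then $\Db(Y)$ has a nontrivial semiorthogonal decomposition.
\end{introB}

For exceptional loci of higher codimension we need a smoothness assumption on the locus itself. Its fibres may still be singular and of varying dimension.

\begin{introC}
Let $E\subsetneq Y$ be a smooth subvariety with a fibration $g\colon E\to Z$ over a smooth variety. Suppose that the conormal bundle of $E$ is $g$-ample, and that $-K_Y|_E\equiv_g tL$ for a $g$-ample line bundle $L$ and an integer $t\geq1$. Then $\Db(Y)$ has a nontrivial semiorthogonal decomposition with $t$ copies of $\Db(Z)$ among its components.
\end{introC}

These theorems fall short of the full conjecture. They do not cover Mori fibre spaces with singular base, divisorial contractions where $X$ and $Z$ have a common singular point, or general small contractions.

The closest earlier work is \cite{WZ}. Lemma \ref{divisor vanishing} is a relative version of the vanishing proved there for a divisor contracted to a point. That proof uses the absence of sections of an antiample bundle on $E$, while ours uses the order of vanishing of canonical forms along $E$. The idea of gluing decompositions over the target also appears in \cite{WZ}, for explicit local models in dimension four. The form of the decomposition in Theorem \ref{divisorial} goes back to Kuznetsov \cite{Kuz}, who assumes a Lefschetz decomposition of the exceptional divisor. For standard flips, the components in Theorem \ref{small} are the known ones complementary to the embedding of \cite{BO}.

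In Section \ref{prelim} we collect standard facts and vanishing theorems. Section \ref{smooth centre} treats smooth centres, and Section \ref{singular centre} carries out the gluing.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
Varieties are integral and quasiprojective over $\mathbb C$. Pullbacks, pushforwards, tensor products and duals of complexes are derived, and $R^qg_*$ is the $q$-th cohomology sheaf of $g_*$. We write $\Hom^\bullet$ for the graded space of morphisms, $\Db$ for the bounded derived category of coherent sheaves, and $\Perf$ for the category of perfect complexes.

A \emph{fibration} is a surjective morphism $g\colon E\to Z$ of normal projective varieties with connected fibres and $\dim Z<\dim E$. The symbol $\equiv_g$ means numerical equivalence on the curves contracted by $g$.

\subsection{Semiorthogonal decompositions}\label{sod}
Triangulated subcategories $\cA_1,\dots,\cA_m$ of a triangulated category $T$ form a \emph{semiorthogonal sequence} if $\Hom^\bullet(\cA_l,\cA_k)=0$ for $l>k$. The sequence is a \emph{semiorthogonal decomposition} if it also generates $T$. A decomposition is \emph{nontrivial} if at least two components are nonzero.

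If the inclusion of $\cA\subset T$ has a left adjoint, then $T=\langle\cA,{}^\perp\cA\rangle$, and ${}^\perp\cA$ is the kernel of that adjoint \cite{Bon}. By induction, a semiorthogonal sequence whose inclusions have left adjoints extends to a decomposition $\langle\cA_1,\dots,\cA_m,\cC\rangle$, where $\cC$ is the common kernel of the adjoints.

\subsection{Divisorial contractions}\label{setup}
Let $Y$ be a smooth projective variety. By a \emph{divisorial contraction} we mean a birational contraction $f\colon Y\to X$ of a $K_Y$-negative extremal ray whose exceptional locus has codimension one. We use the following facts from \cite{KM}. The exceptional locus is a prime divisor $E$. The variety $X$ is normal and $\mathbb Q$-factorial. Both $-K_Y$ and $-E$ are $f$-ample, and
\[
K_Y=f^*K_X+aE,\qquad a\in\mathbb Q_{>0}.
\]
Let $Z=f(E)$ with its reduced structure, let $g\colon E\to Z$ and $j\colon E\to Y$ be the natural maps, and put $m=\lceil a\rceil$. The relative Kawamata--Viehweg theorem gives
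\begin{equation}\label{kv}
R^qf_*\O_Y(-kE)=R^qf_*\omega_Y(-kE)=0\qquad\text{for } q>0,\ k\geq0 .
\end{equation}

We also need a characterization of smooth blow-ups.

\begin{theorem}[{\cite[Th.~1.1]{ESB}}]\label{esb}
Suppose that a proper birational morphism of smooth varieties has an irreducible exceptional divisor whose reduced image is smooth. Then the morphism is the blow-up of that image.
\end{theorem}

\subsection{Vanishing for ample vector bundles}
The theorem of Le Potier and Sommese \cite[Th.~7.3.5]{Laz} says that an ample bundle $V$ of rank $r$ on a smooth projective variety $E$ satisfies $H^q(E,\omega_E\otimes\Lambda^iV)=0$ for $i\geq1$ and $q>r-i$. We use it in the following form.

\begin{lemma}\label{le potier}
Let $g\colon E\to Z$ be a morphism of projective varieties with $E$ smooth. Let $V$ be a $g$-ample bundle of rank $r$, and $M$ a $g$-ample line bundle. For $q>r-i$ we have
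\[
R^qg_*(\omega_E\otimes\Lambda^iV)=0\ \text{ if } i\geq1,\qquad
R^qg_*(\omega_E\otimes\Lambda^iV\otimes M)=0\ \text{ if } i\geq0 .
\]
\end{lemma}

\begin{proof}
Let $A$ be ample on $Z$, let $i\geq 1$, and take $s\gg0$. Then $V\otimes g^*A^s$ is ample, and the sheaf $R^qg_*(\omega_E\otimes\Lambda^iV)\otimes A^{si}$ is globally generated. By Serre vanishing and the Leray spectral sequence, its space of sections is $H^q(E,\omega_E\otimes\Lambda^i(V\otimes g^*A^s))=0$. This proves the first claim. The second follows from the first, because $\Lambda^iV\otimes M$ is a direct summand of $\Lambda^{i+1}(V\oplus M)$.
\end{proof}

\section{Contractions with a smooth centre}\label{smooth centre}

Let $j\colon E\to Y$ be a regular closed embedding into a smooth variety, with normal bundle $N$, and let $g\colon E\to Z$ be a proper morphism. A line bundle $M$ on $E$ defines a functor between the derived categories of quasicoherent sheaves,
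\[
\Phi_M(G)=j_*(g^*G\otimes M).
\]
It sends $\Perf(Z)$ to $\Db(Y)$. The next lemma is the standard Koszul computation, as in \cite{Orl,BO}.

\begin{lemma}\label{criterion}
Let $M$ and $M'$ be line bundles on $E$.
\begin{enumerate}
\item If $g_*\O_E\cong\O_Z$ and $g_*\Lambda^iN=0$ for all $i\geq1$, then $\Phi_M$ is fully faithful.
\item If $g_*(M^\vee\otimes M'\otimes\Lambda^iN)=0$ for all $i\geq0$, then $\Hom^\bullet(\Phi_MG,\Phi_{M'}H)=0$ for all $G$ and $H$.
\item If $Z$ is smooth, then $\Phi_M\colon\Db(Z)\to\Db(Y)$ has the left adjoint
\[
F\mapsto \big(g_*(j^*F^\vee\otimes M)\big)^\vee .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $j^*j_*$ has Fourier--Mukai kernel $(j\times j)^*\O_{\Delta_Y}$. Its cohomology sheaf in degree $-i$ is $\mathcal{T}or_i^Y(\O_E,\O_E)\cong\Lambda^iN^\vee$, placed on the diagonal. The counit $j^*j_*\to\mathrm{id}$ is the projection to the cohomology in degree zero. By adjunction and the projection formula, the complex $R\Hom_Y(\Phi_MG,\Phi_{M'}H)$ is therefore a finite iterated extension of the complexes
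\[
R\Hom_Z\big(G,\ H\otimes g_*(M^\vee\otimes M'\otimes\Lambda^iN)\big)[-i].
\]
This gives (1) and (2).

For (3), the complex $g_*(j^*F^\vee\otimes M)$ is bounded and coherent, hence perfect because $Z$ is smooth. The claim follows from the isomorphism
\[
R\Hom_Y(F,\Phi_MG)\cong R\Gamma\big(Z,\ g_*(j^*F^\vee\otimes M)\otimes G\big).\qedhere
\]
\end{proof}

For a divisorial contraction the required vanishing always holds, even when $Z$ is singular.

\begin{lemma}\label{divisor vanishing}
In the notation of \ref{setup}, we have $g_*\O_E\cong\O_Z$ and $g_*\O_E(kE)=0$ for $1\leq k\leq m$.
\end{lemma}

\begin{proof}
By \eqref{kv} and the normality of $X$, we have $f_*\O_Y=\O_X$, and $f_*\O_Y(-E)$ is the ideal sheaf of the reduced subvariety $Z$. The first claim follows from the sequence $0\to\O_Y(-E)\to\O_Y\to\O_E\to0$.

Let $U\subset X$ be an open set meeting $Z$, and let $s$ be a nonzero section of $\omega_Y$ over $f^{-1}(U)$. Regard $s$ as a rational form on $U$. Its divisor $D$ is effective, since $f$ is an isomorphism over the points of codimension one. It is also $\mathbb Q$-Cartier. By the definition of the discrepancy,
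\[
\operatorname{div}_Y(s)=f^*D+aE .
\]
The divisor $f^*D$ is effective. So the order of $s$ along $E$ is an integer which is at least $a$, hence at least $m$.

Together with \eqref{kv}, this shows that the natural maps
\[
f_*\omega_Y(-kE)\to f_*\omega_Y(-(k-1)E),\qquad 1\leq k\leq m,
\]
are isomorphisms. Taking cones, we get $g_*\big(\omega_Y(-(k-1)E)|_E\big)=0$.

The divisor $E$ is Gorenstein, with $\omega_E=\omega_Y(E)|_E$. Hence
\[
\O_E(kE)\cong\big(\omega_Y(-(k-1)E)|_E\big)^\vee\otimes\omega_E .
\]
By Grothendieck duality for $g$, the complex $g_*\O_E(kE)$ is, up to a shift, the Grothendieck dual of the zero complex.
\end{proof}

Write $\Phi_k$ for the functor $\Phi_M$ with $M=\O_E(kE)$.

\begin{theorem}\label{divisorial}
Let $f\colon Y\to X$ be a divisorial contraction of a smooth projective variety, with the notation of \ref{setup}. The functors $\Phi_k$ are fully faithful. If $Z$ is smooth, there is a nontrivial semiorthogonal decomposition
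\begin{equation}\label{formula}\tag{$\star$}
\Db(Y)=\big\langle\,\Phi_m\Db(Z),\ \dots,\ \Phi_1\Db(Z),\ \cC\,\big\rangle,
\end{equation}
where
\[
\cC=\{F \mid g_*(j^*F^\vee\otimes\O_E(kE))=0\text{ for }1\leq k\leq m\}\supset f^*\Perf(X).
\]
For arbitrary $Z$, the same formulas give a semiorthogonal decomposition of $\Db(f^{-1}U)$ for every open $U\subset X$ such that $Z\cap U$ is smooth.
\end{theorem}

\begin{proof}
Here $N=\O_E(E)$ and $m\geq1$. Lemmas \ref{divisor vanishing} and \ref{criterion}(1) show that each $\Phi_k$ is fully faithful.

Let $1\leq k<l\leq m$. Both $l-k$ and $l-k+1$ lie between $1$ and $m$. So $\Hom^\bullet(\Phi_kG,\Phi_lH)=0$ by Lemmas \ref{divisor vanishing} and \ref{criterion}(2).

When $Z$ is smooth, Lemma \ref{criterion}(3) and \ref{sod} give \eqref{formula} together with the description of $\cC$. The inclusion $f^*\Perf(X)\subset\cC$ follows from Lemma \ref{divisor vanishing} and the projection formula. In particular $\cC\neq0$.

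Finally, the conclusion of Lemma \ref{divisor vanishing} is local on $X$, and Lemma \ref{criterion} does not require projectivity. The argument therefore applies over $U$.
\end{proof}

In higher codimension we have to deal with all the exterior powers of the normal bundle. We bound their cohomology from above and from below, and then show that the bounds leave no room for it.

\begin{theorem}\label{small}
Let $Y$ be a smooth projective variety, $E\subset Y$ a smooth closed subvariety of codimension $r\geq1$, and $g\colon E\to Z$ a fibration. Suppose that $N^\vee$ is $g$-ample, and that $-K_Y|_E\equiv_g tL$ for a $g$-ample line bundle $L$ and an integer $t\geq1$. Then the functors $\Psi_k=\Phi_{L^{-k}}$ are fully faithful. If $Z$ is smooth, there is a nontrivial semiorthogonal decomposition
\[
\Db(Y)=\big\langle\,\Psi_t\Db(Z),\ \dots,\ \Psi_1\Db(Z),\ \cC\,\big\rangle .
\]
\end{theorem}

\begin{proof}
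Put $d=\dim E-\dim Z\geq 1$, and consider the complexes
\[
C_{i,k}=g_*(\Lambda^iN\otimes L^{-k}),\qquad 0\leq i\leq r,\quad 0\leq k\leq t-1 .
\]
We will show that $C_{0,0}\cong\O_Z$ and that all the other $C_{i,k}$ vanish. The theorem then follows from Lemma \ref{criterion} and \ref{sod}. The component $\cC$ is nonzero because the other components are supported on $E$.

\step{1}{upper bound}
Adjunction gives $\omega_E\cong\omega_Y|_E\otimes\det N$. Hence
\[
\Lambda^iN\otimes L^{-k}\cong\omega_E\otimes\Lambda^{r-i}N^\vee\otimes\big(\omega_Y^\vee|_E\otimes L^{-k}\big).
\]
The last factor is numerically equivalent to $(t-k)L$ over $Z$, so it is $g$-ample. By Lemma \ref{le potier}, the complex $C_{i,k}$ has no cohomology in degrees greater than $i$. In particular $C_{0,0}$ is a sheaf, and it equals $\O_Z$ because $g$ is a fibration.

\step{2}{lower bound}
Let $(i,k)\neq(0,0)$, and put $D_{i,k}=g_*(\omega_E\otimes\Lambda^iN^\vee\otimes L^k)$. By Lemma \ref{le potier} this complex has no cohomology in degrees greater than $r-i$. Grothendieck duality gives
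\[
C_{i,k}\cong R\mathcal{H}om_Z\big(D_{i,k}[\dim E],\ \omega_Z^\bullet\big).
\]
The lowest cohomology sheaf of the dualizing complex $\omega_Z^\bullet$ is the torsion-free sheaf $\omega_Z$, in degree $-\dim Z$. So $C_{i,k}$ has no cohomology in degrees less than $d-r+i$, and
\begin{equation}\label{torsion free}
\mathcal H^{d-r+i}(C_{i,k})\cong\mathcal{H}om\big(\mathcal H^{r-i}(D_{i,k}),\ \omega_Z\big)
\end{equation}
is torsion-free.

\step{3}{dimension of the fibres}
Let $F$ be a general fibre of $g$. It is smooth of dimension $d$, and
\[
-K_F\equiv tL|_F+\det N^\vee|_F
\]
is ample. An ample bundle of rank $r$ has degree at least $r$ on a rational curve. Thus every rational curve $\ell\subset F$ satisfies
\begin{equation}\label{length}
-K_F\cdot\ell\geq t+r .
\end{equation}
By Mori's theorem \cite[Th.~1.10]{KM}, the Fano variety $F$ contains a rational curve with $-K_F\cdot\ell\leq d+1$. Therefore $d\geq r+t-1$.

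If $d>r$, then $d-r+i>i$, and Steps 1 and 2 give $C_{i,k}=0$ for $(i,k)\neq(0,0)$.

\step{4}{the boundary case}
It remains to treat $d=r$. Then $t=1$ and $k=0$. By \eqref{length}, every rational curve on $F$ has anticanonical degree at least $d+1$. A Fano manifold with this property is a projective space \cite{CMSB}, so $F\cong\P^d$.

On a line, \eqref{length} is an equality, so $N^\vee$ restricts to $\O(1)^{\oplus d}$. A bundle on $\P^d$ which is trivial on every line is trivial \cite[Ch.~I, Th.~3.2.1]{OSS}. Hence $N|_F\cong\O(-1)^{\oplus d}$, and $\Lambda^iN|_F$ is acyclic for $1\leq i\leq r$.

By base change, $C_{i,0}$ vanishes on a dense open subset of $Z$ for $i\geq1$. By Steps 1 and 2 it is concentrated in degree $i$, and by \eqref{torsion free} its cohomology sheaf is torsion-free. So it is zero.
\end{proof}

\begin{remark}
Let $f$ be a small $K_Y$-negative contraction, and let $E$ be a smooth irreducible component of its exceptional locus with $f$-ample conormal bundle. Take for $g$ the connected part of the Stein factorization of $f|_E$. Then the theorem applies with $L=\omega_Y^\vee|_E$ and $t=1$.
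\end{remark}

In some cases the centre is automatically smooth.

\begin{corollary}
In the setting of Theorem \ref{divisorial} or Theorem \ref{small}, assume either that $g$ is flat, or that $E$ is normal and $\dim Z\leq1$. Then $Z$ is smooth, and $\Db(Y)$ has a nontrivial semiorthogonal decomposition.
\end{corollary}

\begin{proof}
Suppose that $g$ is flat, and let $z\in Z$ be a closed point. Then $G=j_*g^*\O_z$ is a coherent sheaf on the smooth variety $Y$. The hypotheses of Lemma \ref{criterion}(1) were verified above without assuming $Z$ smooth, so
\[
\Hom_Z^\bullet(\O_z,\O_z)\cong\Hom_Y^\bullet(G,G).
\]
The right-hand side is bounded. Thus the residue field of $\O_{Z,z}$ has finite projective dimension, and this ring is regular.

If $E$ is normal, then so is $Z$, because $g_*\O_E\cong\O_Z$. A normal variety of dimension at most one is smooth.
\end{proof}

\section{Singular centres}\label{singular centre}

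When $Z$ is singular, $\Phi_k$ still embeds $\Perf(Z)$, but Lemma \ref{criterion}(3) no longer provides an adjoint. If $X$ is smooth at the singular points of $Z$, we can use the pullback from $X$ near those points instead.

Semiorthogonal decompositions satisfy descent in great generality \cite{AE}. We only need the following elementary case.

\begin{lemma}\label{gluing}
Let $Y=Y_1\cup Y_2$ be an open cover of a variety, and put $Y_{12}=Y_1\cap Y_2$. Suppose we are given semiorthogonal decompositions $\Db(Y_\alpha)=\langle\cA_\alpha,\cB_\alpha\rangle$ for $\alpha=1,2,12$. Suppose also that restriction sends $\cA_1,\cA_2$ into $\cA_{12}$ and $\cB_1,\cB_2$ into $\cB_{12}$. Then the subcategories
\[
\cA=\{F\mid F|_{Y_i}\in\cA_i\text{ for }i=1,2\},\qquad
\cB=\{F\mid F|_{Y_i}\in\cB_i\text{ for }i=1,2\}
\]
form a semiorthogonal decomposition $\Db(Y)=\langle\cA,\cB\rangle$.
\end{lemma}

\begin{proof}
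The Mayer--Vietoris sequence for $\Hom^\bullet$ shows that $\Hom^\bullet(\cB,\cA)=0$.

Let $F\in\Db(Y)$, and take the decomposition triangles $B_i\to F|_{Y_i}\to A_i$ for $i=1,2$. Both restrict to decomposition triangles of $F|_{Y_{12}}$. By the uniqueness of such triangles, there is an isomorphism $B_1|_{Y_{12}}\cong B_2|_{Y_{12}}$ commuting with the maps to $F|_{Y_{12}}$.

Let $u_\alpha\colon Y_\alpha\to Y$ be the inclusions. Use this isomorphism to form the difference of the restriction maps, and define $B$ by the triangle
\[
B\to u_{1*}B_1\oplus u_{2*}B_2\to u_{12*}(B_1|_{Y_{12}}).
\]
Then $B|_{Y_i}\cong B_i$, compatibly with the isomorphism over $Y_{12}$. In particular $B$ is bounded and coherent, and $B\in\cB$. By the Mayer--Vietoris sequence, the two maps $B_i\to F|_{Y_i}$ are the restrictions of a morphism $B\to F$. Its cone restricts to $A_i$ on $Y_i$, so it lies in $\cA$.
\end{proof}

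\begin{theorem}\label{global}
Let $f\colon Y\to X$ be a divisorial contraction of a smooth projective variety, with exceptional divisor $E$ and centre $Z=f(E)$. Suppose that $\Sing X\cap\Sing Z=\varnothing$. Then there is a semiorthogonal decomposition
\[
\Db(Y)=\langle\cA,\cB\rangle,\qquad \Phi_k\Perf(Z)\subset\cA\ \ (1\leq k\leq m),\qquad f^*\Perf(X)\subset\cB .
\]
In particular, both components are nonzero.
\end{theorem}

\begin{proof}
By assumption, the open sets $U_1=X\setminus\Sing X$ and $U_2=X\setminus\Sing Z$ cover $X$. Put $U_{12}=U_1\cap U_2$ and $Y_\alpha=f^{-1}(U_\alpha)$.

Over any open subset $U\subset U_1$ the target is smooth and $f_*\O_Y\cong\O_X$. So $f^*$ is fully faithful on $\Db(U)$, with right adjoint $f_*$, and
\begin{equation}\label{first}
\Db(f^{-1}U)=\big\langle\,\ker f_*,\ f^*\Db(U)\,\big\rangle .
\end{equation}
Over any open subset $U\subset U_2$, Theorem \ref{divisorial} gives
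\begin{equation}\label{second}
\Db(f^{-1}U)=\big\langle\,\langle\Phi_m\Db(Z\cap U),\dots,\Phi_1\Db(Z\cap U)\rangle,\ \cC_U\,\big\rangle .
\end{equation}
The descriptions of the components show that both families of decompositions are compatible with shrinking $U$.

We claim that \eqref{first} and \eqref{second} coincide for $U=U_{12}$. It is enough to compare the first components, since the second ones are their left orthogonals. If $Z\cap U_{12}$ is empty, both first components are zero. Otherwise Theorem \ref{esb} shows that $Y_{12}\to U_{12}$ is the blow-up of the smooth subvariety $Z\cap U_{12}$. Let $c$ be its codimension. Then $m=a=c-1$, and Orlov's formula \cite{Orl} reads
\[
\Db(Y_{12})=\big\langle\,\Phi_{c-1}\Db(Z\cap U_{12}),\ \dots,\ \Phi_1\Db(Z\cap U_{12}),\ f^*\Db(U_{12})\,\big\rangle .
\]
This proves the claim.

Lemma \ref{gluing} now produces a decomposition $\Db(Y)=\langle\cA,\cB\rangle$. Let $G\in\Perf(Z)$ and $1\leq k\leq m$. By Lemma \ref{divisor vanishing} and the projection formula, $f_*\Phi_kG=0$. So $\Phi_kG$ restricts to the first component of \eqref{first} over $U_1$, and it visibly restricts to the first component of \eqref{second} over $U_2$. Hence $\Phi_kG\in\cA$. The pullback of a perfect complex on $X$ restricts to the second component of both decompositions, so it lies in $\cB$. Thus $\O_E(E)\in\cA$ and $\O_Y\in\cB$.
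\end{proof}

\end{document}
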